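\documentclass[twocolumn]{article}
\usepackage{times,amsmath,amssymb,amsthm}

\newenvironment{result}[1]
  {\par\medskip\noindent{\sc #1.}\ \ignorespaces}{\par\medskip}
\newcommand{\Uspace}{{\mathbb U}}
\newcommand{\Vspace}{{\mathbb V}}
\newcommand{\Xspace}{{\mathbb X}}
\newcommand{\Rspace}{{\mathbb R}}
\newcommand{\Zspace}{{\mathbb Z}}
\newcommand{\Fgroup}{{\sf F}}
\newcommand{\Hgroup}{{\sf H}}
\newcommand{\Ygroup}{{\sf Y}}
\newcommand{\Zgroup}{{\sf Z}}
\newcommand{\Dgm}{{\sf Dgm}}
\newcommand{\eps}{\varepsilon}

\title{Persistence Is Harder than Homology: \\
       the Price of Matching Land with Water}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We use Alexander duality to separate the cost of a persistence diagram
  from the cost of the ranks that define it.
  Assuming the Strong Exponential Time Hypothesis, we prove that the
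  $p$-th diagram of a $d$-dimensional image with $n$ voxels cannot be
  computed in time $O(n^{2-1/d-\eps})$, for any $1 \leq p \leq d-2$,
  any $\eps > 0$, and any field.
  The exponent is $5/3$ in space and $7/4$ in space-time, whereas each
  persistent Betti number over a finite field can be computed with
  exponents $3/2$ and $27/16$.
  In the other direction, we compute the diagram with real coefficients
  of any filtered complex of bounded dimension with $n$ cells
  in $O(n^2)$ exact arithmetic operations and comparisons.
\end{abstract}

{\small
 \noindent{\bf Keywords.}
   Persistent homology, Alexander duality, linking numbers,
   divide-and-conquer, lower bounds, Laplacians.}

\section{Introduction}
\label{sec1}

The persistence diagram of a function records the births and the deaths of
homology classes in its sublevel sets, together with the matching between them;
see e.g.\ \cite{EdHa10}.
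For a complex with $n$ cells, it can be computed with $O(n^\omega)$ field
operations \cite{MMS11}, where $\omega > 2$ is any exponent achieved by
an algorithm for matrix multiplication.
Since the data often comes as a function on a grid,
it is tempting to cut the domain into pieces and to assemble the answer.
Edelsbrunner and Kerber \cite{EdKe11} decompose a sphere into \emph{land}
and \emph{water}, meeting along a \emph{shore}, and they relate the diagrams
of a perfect Morse function on the three sets.
They ask whether relations of this kind lead to a divide-and-conquer
algorithm for persistence.

For homology, divide-and-conquer works well.
A $d$-dimensional image with $n$ voxels is cut in half by a shore of
size $s = n^{1-1/d}$, and nested dissection \cite{AlYu13,LRT79} finds a Betti
number, or a persistent Betti number, with $O(s^\omega)$ operations.
Kerber, Sheehy, and Skraba \cite{KSS16} combine this with the rank-based
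method of Chen and Kerber \cite{ChKe13} to get output-sensitive algorithms,
and Lipsky, Skraba, and Vejdemo-Johansson \cite{LSV11} merge the pieces
with a spectral sequence.
Neither approach gives the entire diagram in the time needed for one rank.
As for lower bounds, Edelsbrunner and Parsa \cite{EdPa14} reduce the rank of a
sparse matrix to Betti numbers, and Kolbe and Mayr \cite{KoMa26} extend
this to approximate diagrams of point sets.
These reductions transfer the difficulty of a single rank,
so they leave open whether the diagram is any harder.

Our first result says that it is, provided the Strong Exponential Time
Hypothesis (SETH) holds.
For every $1 \leq p \leq d-2$, no algorithm computes the $p$-th diagram of an
image polynomially faster than $ns = n^{2-1/d}$, the size of the domain
times the size of the shore.
We name this the Hardness Theorem.
The range of $p$ is best possible, since union-find and duality
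settle $p = 0$ and $p = d-1$ in near-linear time; see \cite{BGHMR22}.
For $d = 3$ and $d = 4$, the lower bound exceeds $s^\omega$ by a power of $n$,
which gives the Separation Theorem.
In these dimensions, no Mayer-Vietoris formula can merge diagrams
as cheaply as it merges homology groups.
The bound $n^{5/3}$ also applies in the setting that motivated \cite{EdKe11},
the time function on a shape in space-time.

As $d$ grows, the exponent in the lower bound approaches $2$.
Our second result, the Quadratic Theorem, reaches this exponent from above
for real coefficients.
It reads the entire diagram of any complex of bounded dimension from one
characteristic polynomial, using $O(n^2)$ arithmetic operations and comparisons.
This bound counts operations on rational numbers of polynomial length.
It does not improve the number of bit operations,
and it does not cover finite fields.

\paragraph{Outline.}
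Section \ref{sec2} collects the facts we need about homology.
Section \ref{sec3} turns satisfiability into a question about cycles.
Section \ref{sec4} proves the lower bound, and Section \ref{sec5} the upper bound.
Section \ref{sec6} lists open questions.

\section{Homology}
\label{sec2}

We fix the notation, recall the form of Alexander duality we use,
and explain why a single rank is cheap.
The material in this section is known.

\paragraph{Background.}
Fix a dimension $d \geq 3$ and a field $\Fgroup$, and write
$[\ell] = \{1, \ldots, \ell\}$.
Let $Q$ be a $d$-dimensional cube subdivided into a regular grid
with $n$ vertices.
An \emph{image} is a function, $f$, that assigns an integer of
$O(\log n)$ bits to each vertex, or \emph{voxel}.
The \emph{sublevel set}, $\Xspace_a$, is the union of the cells
all of whose vertices have values at most $a$.
For $a \leq b$, the \emph{persistent Betti number}, $\beta_p (a,b)$,
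is the rank of $\Hgroup_p (\Xspace_a) \to \Hgroup_p (\Xspace_b)$.
The \emph{persistence diagram}, $\Dgm_p (f)$, is the multiset of
\emph{dots} $(u,w)$, with $u < w \leq \infty$, such that
\begin{equation}
  \beta_p (a,b) = \# \{ (u,w) \mid u \leq a, ~ w > b \} .
  \label{eqn:dots}
\end{equation}
It has $O(n)$ dots.
Except in Section \ref{sec5}, algorithms run on a random access machine
with words of $O(\log n)$ bits.
Our lower bounds allow them to be randomized,
with probability of error at most $1/3$.

\paragraph{Alexander duality.}
Let $p, q \geq 1$ with $p+q = d-1$, and let $\Vspace$ be a union of
$i$ disjoint, oriented, smooth $q$-spheres in the interior of $Q$.
By Alexander duality \cite{Hat02}, the linking numbers with these spheres
define an isomorphism $\Hgroup_p (Q - \Vspace) \to \Fgroup^i$.
Suppose $\Uspace \subseteq Q - \Vspace$ is a union of $j$ disjoint, oriented
$p$-spheres.
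Then the map
\begin{equation}
  \Hgroup_p (\Uspace) \to \Hgroup_p (Q - \Vspace)
  \label{eqn:linking}
\end{equation}
is given by the $i \times j$ matrix of linking numbers.

\paragraph{Nested dissection.}
The following is a form of the bounds in \cite{AlYu13,KSS16}.
We include the short proof.

\begin{result}{Dissection Lemma}
  Each persistent Betti number of an image can be computed
  deterministically with $O(n^{\omega (1-1/d)})$ field operations.
\end{result}
\begin{proof}
 Let $\Ygroup$ be the space of $(p+1)$-chains in $\Xspace_b$ whose boundaries
 lie in $\Xspace_a$.
 Writing $\Zgroup_p$ for the $p$-cycles, we have
 $$
   \beta_p (a,b) = \dim \Zgroup_p (\Xspace_a) - \dim \Ygroup
                 + \dim \Zgroup_{p+1} (\Xspace_b) .
 $$
 Each of the three spaces is defined by a homogeneous linear system whose
 variables are cells, with every equation involving only cells that
 share a face.
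 Attach each variable to the first vertex of its cell.
 For a box of vertices, consider the solutions of the equations that involve
 only variables in the box.
 Call a variable in the box \emph{exposed} if it shares an equation
 with a variable outside.
 We compute the dimension of the solution space and a basis of its
 projection to the exposed variables.

 When we merge two boxes, the new equations involve only exposed variables,
 so they cut out a subspace of the direct sum of the two projections.
 The new dimension is the sum of the old dimensions minus the codimension
 of this subspace, and the new projection is a projection of this subspace.
 For boxes of side at most $\ell$, the matrices have $O(\ell^{d-1})$ rows and
 columns, and we find their kernels and images with
 $O(\ell^{(d-1) \omega})$ operations \cite{IMH82}.
 The total cost satisfies $T(\ell) = 2^d T(\ell/2) + O(\ell^{(d-1) \omega})$,
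 and the claim follows because $(d-1) \omega > d$.
\end{proof}

We may take any $\omega > 9/4$.
This was recently proved for the complex numbers \cite{Ope26};
see \cite[Theorem 3.6]{Li26} for arbitrary fields.

\section{Cycles}
\label{sec3}

After stating the hypothesis, we encode the satisfying assignments of a formula
as cycles in a graph whose size is about the square root
of the number of all assignments.

\paragraph{Background.}
A \emph{$k$-formula} is a conjunction of clauses with at most $k$ literals each.
We use the standard randomized form of SETH \cite{CIP09,ImPa01}:
for every $\delta > 0$, there is a $k$ such that no algorithm
with probability of error at most $1/3$ decides the satisfiability of
$k$-formulas with $N$ variables in time $O(2^{(1-\delta) N})$.

Short cycles in sparse directed graphs were introduced as a source of
lower bounds in \cite{LVW18}.
Our encoding uses the spheres of Behrend \cite{Beh46}, arranged as by
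Ruzsa and Szemer\'{e}di \cite{RuSz78}.
The same device tests equality on a cycle of players in \cite{AES17},
and it enforces consistency in a reduction from SETH in \cite{ABHS19}.

\paragraph{Consistency.}
We will guess the same value several times while remembering only about
half of its bits.
The guesses are forced to agree if the memory must return to its initial state.

\begin{result}{Code Lemma}
  Fix integers $D, r \geq 2$.
  For every $B$, we can construct a set $\Omega$ of size $O(B^{r/(2r-2)})$
  and maps $c_0, \ldots, c_{D} : [B] \to \Omega$, with $c_D = c_0$,
  that have the following property.
  If $z_1, \ldots, z_D$ and $z_{D+1} = z_1$ satisfy
  $c_j (z_j) = c_j (z_{j+1})$ for $1 \leq j \leq D$, then they are all equal.
\end{result}
\begin{proof}
 Let $h = \lceil (rB)^{1/(2r-2)} \rceil$.
 The points of $[h]^r$ have at most $r h^2$ different norms,
 so some sphere centered at the origin contains at least $h^{r-2}/r$ of them.
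 There are thus at least $B$ pairs $(a,y)$ of points in $[h]^r$
 with $y$ on this sphere.
 Identify $[B]$ with $B$ such pairs, set $\Omega = [Dh]^r$,
 and define $c_j (a,y) = a + jy$ for $0 \leq j < D$.
 This takes time $O(B)$.

 Suppose the $z_j = (a_j, y_j)$ satisfy the assumption.
 The differences $c_j (z_j) - c_{j-1} (z_j)$ then sum to zero, which says
 $$
   y_1 + \ldots + y_{D-1} = (D-1) y_D .
 $$
 A point of a sphere is the average of points on that sphere only
 if they all coincide with it.
 Hence, the $y_j$ are equal, and $c_j (z_j) = c_j (z_{j+1})$
 gives $a_j = a_{j+1}$ for $j < D$.
\end{proof}

\paragraph{Networks.}
A \emph{network} is a directed graph with in- and out-degrees at most $2$,
whose arcs are divided into \emph{forward} and \emph{return arcs},
such that the forward arcs contain no directed cycle.
A \emph{tour} is a directed cycle with exactly one return arc.
Some forward arcs are \emph{marked}.
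The network has \emph{depth} $m$ if every tour contains exactly $m$
marked arcs and is determined by them.

\begin{result}{Cycle Lemma}
  For $k \geq 3$ and $\gamma > 0$, there are constants $g$ and $m$
  with the following property.
  Let $\varphi (x,y)$ be a $k$-formula in $N$ variables, of which the number
  in $y$ is a multiple, $N_1$, of $g$.
  There are a network $G$ of depth $m$ and size $O(2^{(1+\gamma) N_1/2})$ and,
  for each assignment $x$, a set of \emph{open} forward arcs, such that
  $\varphi (x, \cdot)$ is satisfiable iff some tour has
  all its forward arcs open.
  Constructing $G$ and testing whether an arc is open both take
  time polynomial in $N$ per arc.
\end{result}
\begin{proof}
 Choose $r \geq 2$ and $g > k$ with
 $\frac{r}{2r-2} + \frac{k}{g} \leq \frac{1+\gamma}{2}$.
 Split $y$ into $g$ blocks, each with $B = 2^{N_1/g}$ possible values.
 List the sets of $k$ blocks as $S_1, \ldots, S_m$, and give each clause
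 to one set that contains all its variables from $y$.
 Each block belongs to $D = \binom{g-1}{k-1}$ sets,
 and we apply the Code Lemma with this $D$.

 We first ignore the degrees.
 The nodes are the pairs $(i,u)$ with $0 \leq i \leq m$ and $u \in \Omega^g$.
 For a block $b \in S_i$, let $j(b)$ be the number of sets among
 $S_1, \ldots, S_i$ that contain $b$.
 For every choice of values $z_b$ for the blocks in $S_i$,
 draw a marked arc from $(i-1,u)$ to $(i,u')$ whenever
 $$
   u_b = c_{j(b)-1} (z_b) \quad \mbox{and} \quad u_b' = c_{j(b)} (z_b)
 $$
 for $b \in S_i$, and $u_b' = u_b$ for all other blocks.
 This arc is open if $x$ and the $z_b$ satisfy the clauses given to $S_i$.
 For every $u$, draw a return arc from $(m,u)$ to $(0,u)$.
 There are $O(|\Omega|^g B^k)$ nodes and arcs, which is within the claimed bound.

 If $\varphi (x,y)$ is true, we start at $u_b = c_0 (y_b)$ and always
 choose $z_b = y_b$.
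 This traces a tour with open forward arcs.
 Conversely, such a tour chooses $D$ values for each block.
 The coordinate of the block changes only at these $D$ steps and
 returns to its initial value, so the choices agree by the Code Lemma.
 They define an assignment $y$ that satisfies every clause.

 To reduce the degrees, replace each node by a directed path that has
 one node for every incoming arc, followed by one node for every outgoing arc.
 The arcs of these paths are forward, unmarked, and always open.
 The tours before and after the replacement correspond bijectively.
\end{proof}

\section{Land and Water}
\label{sec4}

We now prove the lower bound.
A cube of side $\ell$ has room for a network with $\ell^{d-1}$ nodes,
which tests about $\ell^{2d-2}$ assignments.
We gain another factor $\ell$ by rewiring the same network $\ell$ times
in the course of the filtration.
We first show how to realize a matrix by an image,
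and then design the matrix.

\paragraph{Linked spheres.}
Let $\Gamma$ be a directed graph with nodes $1, \ldots, M$, loops allowed.
A \emph{placement} in $[\ell]^d$ with \emph{load} $c$ maps at most $c$ nodes
to each grid point, such that the ends of each arc go to equal or
adjacent points.
A \emph{signed matrix} of $\Gamma$ has an entry $\sigma_{ij} = \pm 1$
in position $(i,j)$ if $i \to j$ is an arc, and $0$ otherwise.

\begin{result}{Linking Lemma}
  Fix $c$ and $1 \leq p \leq d-2$.
  Given $\Gamma$ with a placement in $[\ell]^d$ of load $c$, we can construct
  in time $O(\ell^d)$ an image with $O(\ell^d)$ voxels and values in $[-M,M]$
  for which
  $$
    \beta_p (j-M-1, M-i)
  $$
  is the rank over $\Fgroup$ of the upper left $i \times j$ block of a
  signed matrix $A$ of $\Gamma$, for all $i, j \in [M]$.
  The signs $\sigma_{ij}$ depend only on the numbering and placement
  of the nodes, and not on which arcs are present.
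\end{result}
\begin{proof}
 We begin with a template that depends only on $c$, $d$, and $p$.
 Let $q = d-1-p$.
 Take $2c$ disjoint balls in the open unit cube.
 Put a round $p$-sphere, a \emph{land sphere}, into each of the first $c$ balls,
 and a round $q$-sphere, a \emph{water sphere}, into each of the others.
 Orient these spheres and regard them as subsets of the torus
 $\Rspace^d / \Zspace^d$.
 Consider the triples that consist of a land sphere, a water sphere,
 and a vector $\delta \in \Zspace^d$ of length at most $1$.
 For each triple, choose a \emph{meridian} of the water sphere,
 which is the $p$-sphere bounding a small normal disk,
 using disjoint disks for different triples.
 Join the land sphere to this meridian by a smooth curve whose lift to
 $\Rspace^d$ leads from the unit cube to its translate by $\delta$.
 Since $d \geq 3$ and all spheres have codimension at least $2$,
 general position makes these curves embedded, pairwise disjoint, and
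 disjoint from all spheres and meridians except at their ends.
 Along each curve, fix a thin tube that forms a smooth connected sum
 of the land sphere and the meridian, keeping the tubes disjoint from each
 other and from the remaining spheres and meridians.

 Lift the template to $\Rspace^d$.
 To each node placed at the point $v$, assign its own land sphere and its own
 water sphere in $v + [0,1]^d$, and discard the spheres that remain.
 Write $\Vspace_i$ for the water sphere of node $i$.
 For every arc $i \to j$, use the appropriate tube to add a meridian of
 $\Vspace_i$ to the land sphere of node $j$,
 and write $\Uspace_j$ for the resulting $p$-sphere.
 In the complement of the water, $\Uspace_j$ is homologous to the round sphere
 plus its meridians, each with an orientation determined by its triple.
 The round sphere links no water sphere, and a meridian links only its own, once.
 The linking numbers of the $\Vspace_i$ with the $\Uspace_j$ therefore form
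 a signed matrix $A$ of $\Gamma$, with signs as claimed.

 The $2M$ spheres are pairwise disjoint, and up to integer translations
 they come from a finite list.
 Hence, there is a constant $\rho > 0$ such that their closed
 $\rho$-neighborhoods are pairwise disjoint tubular neighborhoods.
 Let $Q$ be a cube with integer corners and side $\ell + O(1)$ that contains
 these neighborhoods in its interior.
 Subdivide every unit cube into the same constant number of cells
 of diameter less than $\rho/2$.
 For a vertex $v$, set
 $$
   f(v) = \left\{ \begin{array}{ll}
     j-M-1 & \mbox{if } {\rm dist} (v, \Uspace_j) \leq \rho/2 , \\
     M+1-i & \mbox{if } {\rm dist} (v, \Vspace_i) \leq \rho/2 , \\
     0     & \mbox{otherwise.}
   \end{array} \right.
 $$
 The vertices near each sphere are read from a table of constant size,
 so this takes time $O(\ell^d)$.

 Fix $i$ and $j$, and set $a = j-M-1$ and $b = M-i$.
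 Let $\Uspace = \Uspace_1 \cup \ldots \cup \Uspace_j$ and
 $\Vspace = \Vspace_1 \cup \ldots \cup \Vspace_i$, and write $\Uspace^\rho$
 and $\Vspace^\rho$ for their open $\rho$-neighborhoods.
 If a cell meets a sphere, then all its vertices carry the value of that sphere.
 If one of its vertices carries that value, then the cell lies in the
 open $\rho$-neighborhood of the sphere.
 Therefore,
 \begin{equation}
   \Uspace \subseteq \Xspace_a \subseteq \Uspace^\rho
     \subseteq Q - \Vspace^\rho \subseteq \Xspace_b \subseteq Q - \Vspace .
   \label{eqn:sandwich}
 \end{equation}
 In $p$-dimensional homology, $\beta_p (a,b)$ is at least the rank induced by
 $\Uspace \subseteq Q - \Vspace$ and at most the rank induced by
 $\Uspace^\rho \subseteq Q - \Vspace^\rho$.
 These two ranks agree, because the first and the last inclusions in
 \eqref{eqn:sandwich} are homotopy equivalences.
 The claim now follows from \eqref{eqn:linking}.
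\end{proof}

\paragraph{An example.}
Take two land circles and two water circles in $\Rspace^3$, with linking matrix
$\left( \begin{smallmatrix} \xi & 1 \\ 1 & 0 \end{smallmatrix} \right)$.
The land appears at $-2$ and $-1$, and the water is filled in at $1$ and $2$.
If $\xi \neq 0$, we get the dots $(-2,2)$ and $(-1,1)$.
If $\xi = 0$, we get $(-2,1)$ and $(-1,2)$.
The births and deaths are the same, and only the matching reveals $\xi$.
Such exchanges of coordinates also make up the cascades of \cite{EdKe11}.
We will hide the satisfiability of a formula in a long sequence of them.

\paragraph{Routing.}
To place a network, we use the classical ideas of Kolmogorov and Barzdin
\cite{KoBa67} and of Bene\v{s} \cite{Ben65}.
Let $\ell$ be a power of $2$ and $P = [\ell]^{d-1}$.

\begin{result}{Routing Lemma}
  Given a permutation $\pi$ of $P$, we can find in time $O(\ell^d)$
  walks in the grid $P \times [2d\ell]$ from $(v,1)$ to $(\pi(v),1)$,
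  for all $v \in P$, that together visit each point $O(1)$ times.
\end{result}
\begin{proof}
 Suppose first that $\pi$ changes only the $i$-th coordinate,
 and consider a slab of $\ell$ consecutive heights.
 Let the walk from $v$ climb to the $v_i$-th of these heights,
 move parallel to the $i$-th axis until it is above $\pi(v)$,
 and climb to the top of the slab.
 Each horizontal line is used by at most one walk,
 and each vertical line by at most two.

 Every permutation is a product of $2d-3$ permutations of this special kind.
 To see this, consider the lines of $P$ in the first direction,
 and form a bipartite multigraph by joining the line through $v$
 to the line through $\pi(v)$, for every $v$.
 This graph is $\ell$-regular, and repeated halving along Euler tours
 splits it into $\ell$ perfect matchings.
 First change the first coordinate of each $v$ to the index of its matching.
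 Then move it to the line through $\pi(v)$, which is a permutation within
 each slice of constant first coordinate and is factored by induction.
 Finally, correct the first coordinate.
 We stack one slab per factor, and at the end let all walks descend to height $1$.
\end{proof}

\paragraph{Rewiring.}
Let $G$ be the network from the Cycle Lemma, and number the assignments
$x$ from $1$ to $R$.
Suppose $R \leq \ell$ and that $G$ has at most $\ell^{d-1}$ nodes,
which we identify with points of $P$.
Each arc shares its tail or its head with at most two others,
so greedy coloring splits the arcs into three partial permutations.
We extend these to permutations and get a walk for every arc
from the Routing Lemma.
For each marked arc $e$, we toss a fair coin, $\xi_e \in \{0,1\}$.

The graph $\Gamma$ contains every node $v$ of $G$, placed at $(v,1)$.
For every arc $e = (v,w)$ of $G$, it contains the following.
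\begin{itemize}
  \item  Two paths, $v \to a_1 \to \ldots \to a_R$ and
    $b_R \to \ldots \to b_1$, with $a_x$ and $b_x$ placed at $(v,x)$.
    The second path continues to $w$, with a new node for each step of the
    walk of $e$.
  \item  For each $x$, a node $t_x$ placed at $(v,x)$, with arcs
    $a_x \to t_x \to b_x$.
    We call $t_x$ a \emph{gate} if $e$ is a forward arc,
    and a \emph{probe} if $e$ is a return arc.
    For a gate, we omit $a_x \to t_x$ if $e$ is not open for $x$,
    or if $e$ is marked and $\xi_e = 0$.
  \item  For each $x$, an \emph{eraser} placed at $(v,x)$,
    joined to $t_x$ by two opposite arcs.
\end{itemize}
All nodes other than the probes and the erasers carry a loop.
This is a placement in $[2d\ell]^d$ whose load depends only on $d$.

The numbering begins with the nodes of $G$ and of the paths.
It continues in \emph{rounds}, $x = 1, \ldots, R$.
Round $x$ lists first its gates, then its probes, each followed immediately
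by its eraser, and last the erasers of its gates.
The nodes, their numbers, and their places do not depend on the coins,
and so neither do the signs in the Linking Lemma.
Write $A_t$ for the upper left $t \times t$ block of $A$.

\begin{result}{Probe Lemma}
  If $\varphi$ is unsatisfiable, then $A_t$ is singular for every probe $t$.
  If $\varphi$ is satisfiable, then with probability at least $2^{-m}$
  there is a probe $t$ for which $A_t$ is invertible over $\Fgroup$.
\end{result}
\begin{proof}
 Let $t$ be the probe of the return arc $e$ in round $x$.
 The non-zero terms of $\det A_t$ correspond to the ways of covering the
 first $t$ nodes by disjoint directed cycles.
 An eraser can only be covered by the $2$-cycle through its gate or probe.
 Removing these pairs leaves the nodes of $G$ and of the paths,
 the gates of round $x$, and $t$.
 Apart from the loops, the cycles on these nodes correspond bijectively
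 to the cycles of $G$ whose arcs are $e$ or forward arcs with an intact gate.
 The forward arcs are acyclic, so each such cycle is a tour through $e$
 and passes through $t$.
 Since $t$ has no loop, a cover consists of exactly one such cycle
 and of loops at all other nodes.
 Hence,
 $$
   \det A_t = \sum_C \pm \prod_{e' \in C \ {\rm marked}} \xi_{e'} ,
 $$
 where $C$ ranges over the tours through $e$ whose forward arcs are open
 for $x$, and the signs do not depend on the coins.

 If $\varphi$ is unsatisfiable, all these sums are empty.
 Otherwise, one of them is non-empty.
 Different tours give different monomials, so this sum is a non-zero
 multilinear polynomial of degree $m$ over $\Fgroup$.
 Select one monomial and fix the coins that do not occur in it.
 What remains is a non-zero multilinear polynomial in $m$ variables,
 which cannot vanish at all $2^m$ points of $\{0,1\}^m$.
\end{proof}

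\paragraph{The lower bound.}
It remains to balance the number of rounds against the size of the network.

\begin{result}{Hardness Theorem}
  Assume SETH, and fix $d \geq 3$, $1 \leq p \leq d-2$, $\eps > 0$,
  and a field $\Fgroup$.
  No algorithm computes $\Dgm_p (f)$ for all $d$-dimensional images
  with $n$ voxels in time $O(n^{2 - 1/d - \eps})$.
\end{result}
\begin{proof}
 Suppose there is such an algorithm, and assume $\eps \leq 1/2$.
 Let $k \geq 3$ be arbitrary, set $\gamma = \eps/4$,
 and take $g$ and $m$ from the Cycle Lemma.
 Given a $k$-formula, add unused variables until their number, $N$,
 is a multiple of $g (2d-1)$.
 Let $x$ consist of $N/(2d-1)$ variables, and $y$ of the other $N_1$.
 The number of rounds is $R = 2^{N/(2d-1)}$, and $2^{N_1/2} = R^{d-1}$.
 The network has $O(R^{(1+\gamma)(d-1)})$ nodes,
 so we can construct $\Gamma$ with $\ell = O(R^{1+\gamma})$.
 The Linking Lemma turns $\Gamma$ into an image with $n = O(\ell^d)$ voxels.
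 Up to here, the time is $\ell^d$ times a polynomial in $N$.

 We compute $\Dgm_p (f)$.
 By \eqref{eqn:dots} and the Linking Lemma, the rank of $A_t$ is
 the number of dots $(u,w)$ with
 $$
   M + 1 + \max \{ u, -w \} \leq t .
 $$
 One pass over the dots thus gives all these ranks, and we
 accept if $A_t$ has rank $t$ for some probe $t$.
 By majority vote over a constant number of runs on the same image,
 the algorithm spoils this test with probability at most $2^{-m}/4$.
 By the Probe Lemma, we accept a satisfiable formula with probability
 at least $\frac{3}{4} 2^{-m}$ and an unsatisfiable one with probability
 at most $\frac{1}{4} 2^{-m}$.
 A constant number of repetitions with fresh coins tells the two cases apart.

 Up to a polynomial in $N$, the total time is
 $$
   R^{(1+\gamma)(2d-1-d\eps)} \leq 2^{(1+\eps/4)(1-\eps/2) N} ,
 $$
 which is at most $2^{(1-\eps/4) N}$.
 The saving in the exponent does not depend on $k$, which contradicts SETH.
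\end{proof}

Comparing with the Dissection Lemma, we get the statement in the title.

\begin{result}{Separation Theorem}
  Let $\Fgroup$ be finite, $\eps > 0$, and $1 \leq p \leq d-2$.
  Every persistent Betti number of an image can be computed in time
  $O(n^{3/2+\eps})$ if $d = 3$, and $O(n^{27/16+\eps})$ if $d = 4$.
  Assuming SETH, the $p$-th diagram cannot be computed in time
  $O(n^{5/3-\eps})$ if $d = 3$, nor in time $O(n^{7/4-\eps})$ if $d = 4$.
\end{result}

For $d = 3$, any $\omega < 5/2$ gives a gap,
so the classical bound of \cite{CoWi90} suffices.
For $d = 4$, we need $\omega < 7/3$.
A recursion whose merge step takes time $O(n s^{1-\eps})$, with $0 < \eps < 1$,
has total time $O(n s^{1-\eps})$.
Assuming SETH, there is therefore no such merge step,
no matter what information the pieces pass on in addition to their diagrams.

\paragraph{Space-time and simplicial complexes.}
Triangulate the grid without new vertices.
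The inclusions \eqref{eqn:sandwich} remain valid, for the same reasons,
if we replace $\Xspace_a$ by the sublevel set of the piecewise linear
extension of $f$, or by the subcomplex spanned by the vertices
with values at most $a$.
This has two consequences, both assuming SETH.

First, let $d = 3$, and consider the set of points
$(v,h) \in Q \times \Rspace$ with $f(v) \leq h \leq M+1$.
This is a ball in $\Rspace^4$ with a triangulation of size $O(n)$.
Its sublevel sets for the function $h$ deformation retract vertically onto
copies of those of $f$.
Hence, the $1$-dimensional diagram of the time function on a triangulated ball
in space-time cannot be computed in time $O(n^{5/3-\eps})$.
One dimension lower, the shore is a surface,
and height functions admit a near-linear algorithm \cite{Dey19}.

Second, take $p = 1$, let $d$ be large, and keep only the $2$-skeleton.
It follows that no algorithm computes the diagrams of all filtered
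simplicial $2$-complexes with $n$ simplices in time $O(n^{2-\eps})$.

\section{Spectrum}
\label{sec5}

We now show that the exponent $2$ is attained
for real coefficients if we count arithmetic operations.
The machine in this section adds, subtracts, multiplies, divides, and compares
rational numbers at unit cost.
It has no rounding operation.

\paragraph{Weights.}
Let $K$ be a filtered simplicial or cubical complex with $n \geq 2$ cells,
numbered in the order of the filtration,
and let $\partial$ be its $n \times n$ boundary matrix.
The reduction algorithm \cite[Chapter VII]{EdHa10} finds an invertible
upper triangular matrix $E'$ such that the non-zero columns of $\partial E'$
have their lowest entries in distinct rows.
The positions $(i,j)$ of these entries are the \emph{persistence pairs},
and they determine the diagrams in all dimensions.
Extending the non-zero columns by unit vectors to a triangular basis,
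we get an invertible upper triangular $E$ such that $E \partial E'$
has a $1$ at every pair and is $0$ elsewhere.

Give the position $(i,j)$ the \emph{weight} $w(i,j) = ni + (n-j)$.
The weights are distinct positive integers less than $2n^2$,
so it suffices to find the weights $w_1 > \ldots > w_r$ of the pairs.
The weight of a minor with rows $I$ and columns $J$ is
$w(I,J) = \sum_{i \in I} ni + \sum_{j \in J} (n-j)$.

\begin{result}{Weight Lemma}
  For $1 \leq k \leq r$, the largest weight of a non-zero $k \times k$ minor
  of $\partial$ is $\mu_k = w_1 + \ldots + w_k$.
\end{result}
\begin{proof}
 The claim is clear for $E \partial E'$.
 A minor of an upper triangular matrix with rows $I$ and columns $I'$
 vanishes unless $I \leq I'$, comparing the sorted indices one by one.
 By the Cauchy-Binet formula, a non-zero minor $(I,J)$ of $E \partial E'$
 requires a non-zero minor $(I',J')$ of $\partial$ with
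 $I \leq I'$ and $J' \leq J$, and then $w(I,J) \leq w(I',J')$.
 The inverses of $E$ and $E'$ give the opposite inequality between the maxima.
\end{proof}

\paragraph{A deformed Laplacian.}
Set $\tau = 2 (8n)^n$, let $T$ be the matrix with entries
$\partial_{ij} \tau^{w(i,j)}$, and let $\Delta = T^{\sf t} T$.
This is a discrete version of Witten's deformation, whose eigenvalues
are known to reflect persistence \cite{LNV20};
compare the non-Archimedean singular values in \cite{UsZh16}.
Iterative methods for undeformed Laplacians were used to find Betti numbers
in \cite{Fri98}.
Our weights are chosen so that each eigenvalue identifies one pair.
Let $\lambda_1 \geq \ldots \geq \lambda_r > 0$ be the non-zero eigenvalues
of $\Delta$, and $e_k$ their $k$-th elementary symmetric function.

\begin{result}{Spectrum Lemma}
  The $\lambda_k$ are distinct, and
  $\tau^{2 \mu_k} \leq e_k < \tau^{2 \mu_k + 2}$ for $1 \leq k \leq r$.
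\end{result}
\begin{proof}
 The Cauchy-Binet formula gives
 $$
   e_k = \sum_{|I| = |J| = k} (\det \partial_{IJ})^2 \, \tau^{2 w(I,J)} .
 $$
 There are at most $4^n$ terms, and by Hadamard's inequality each
 $(\det \partial_{IJ})^2$ is an integer between $0$ and $n^n$.
 By the Weight Lemma, $1 \leq e_k / \tau^{2 \mu_k} \leq (4n)^n < \tau^2$.
 Furthermore, $2^{-n} e_k \leq \lambda_1 \cdots \lambda_k \leq e_k$.
 Dividing the bounds for $k$ by those for $k-1$,
 we see that $\lambda_k$ is within a factor $(8n)^n < \tau$ of $\tau^{2 w_k}$.
 The $w_k$ are distinct integers, so these ranges are disjoint.
\end{proof}

\begin{result}{Quadratic Theorem}
  Let $K$ be a filtered simplicial or cubical complex with $n$ cells whose
  boundary matrix has $m$ non-zero entries.
  Its persistence pairs for real coefficients can be computed
  deterministically with $O(n^2 + nm)$ arithmetic operations and comparisons,
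  storing $O(n+m)$ rational numbers of length polynomial in $n$.
  For bounded dimension, these bounds are $O(n^2)$ and $O(n)$.
\end{result}
\begin{proof}
 We may assume $r \geq 1$.
 We first need a vector in the image of $\Delta$ with a non-zero
 component along each of the $r$ eigenvectors.
 Let $y = (1, z, \ldots, z^{n-1})$, and let $\psi (z)$ be the Gram determinant
 of $\Delta y, \ldots, \Delta^r y$.
 Since the $\lambda_k$ are distinct, $\psi (z) \neq 0$ iff $y$ is
 orthogonal to none of the $r$ eigenvectors.
 Each eigenvector excludes fewer than $n$ values of $z$,
 so $\psi$ is a non-zero polynomial with integer coefficients.
 The entries of $\Delta$ have absolute values at most $H = n \tau^{4n^2}$.
 The absolute values of the coefficients of $\psi$ therefore sum to at most
 $n! \, (n (nH)^{2n})^n < \tau^{11 n^4}$.
 Hence, $z = \tau^{11 n^4}$ is not a root, and we use it to
 define $v_0 = \Delta y$.
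 By repeated squaring, we get $T$ and $v_0$ with $O((n+m) \log n)$ operations.

 We now run the recurrence of Lanczos \cite{Lan50}.
 Starting with $P_0 = 1$, and omitting the last terms for $j = 0$, set
 \begin{eqnarray*}
   v_{j+1} &=& (\Delta - \alpha_j) v_j - \eta_j v_{j-1} , \\
   P_{j+1} (\lambda) &=& (\lambda - \alpha_j) P_j (\lambda)
                         - \eta_j P_{j-1} (\lambda) ,
 \end{eqnarray*}
 where $\alpha_j = \langle \Delta v_j, v_j \rangle / \langle v_j, v_j \rangle$
 and $\eta_j = \langle v_j, v_j \rangle / \langle v_{j-1}, v_{j-1} \rangle$.
 Since $\Delta$ is symmetric, the vectors $v_j = P_j (\Delta) v_0$ are the
 Gram-Schmidt orthogonalization of $v_0, \Delta v_0, \Delta^2 v_0, \ldots$.
 By the choice of $v_0$, the first of them to vanish is $v_r$.
 The polynomial $P_r$ is then monic of degree $r$ and vanishes at every
 $\lambda_k$, so its coefficients are the $e_k$, up to sign.
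 We apply $\Delta$ as $T$ followed by its transpose,
 so each of the $r \leq n$ steps takes $O(n+m)$ operations,
 and we keep only the last two vectors and polynomials.

 By the Spectrum Lemma, $\mu_k$ is the largest integer $\mu$ with
 $\tau^{2\mu} \leq e_k$.
 It is less than $2n^3$, and we find its binary digits with $O(\log n)$
 operations, using the repeated squares of $\tau$.
 With $\mu_0 = 0$, the differences $w_k = \mu_k - \mu_{k-1}$ give the pairs.

 The Gram matrix of $v_0, \ldots, \Delta^r v_0$ has integer entries of
 polynomial length.
 By Cramer's rule, the coefficients of the $P_j$ are quotients of its minors.
 They thus have polynomial length, and so do the $v_j$, $\alpha_j$, $\eta_j$,
 and the intermediate results of each step.
\end{proof}

The reduction in Section \ref{sec4} can be carried out on the same machine.
If SETH holds also for this more powerful machine,
then the exponent $2$ in the Quadratic Theorem is optimal.

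\section{Discussion}
\label{sec6}

We have shown that, assuming SETH, the matching of births with deaths
costs polynomially more than any one rank, already for images in
three and four dimensions.
Alexander duality enters by turning the ranks of a filtration into ranks of
linking matrices, which we can prescribe locally.
We have also shown that quadratically many arithmetic operations
suffice for real coefficients.
Several questions remain.
\begin{itemize}
  \item  Is the Hardness Theorem tight?
    In particular, can the diagram of a $3$-dimensional image
    be computed in time $n^{5/3 + o(1)}$?
  \item  Does the separation extend to $d \geq 5$?
    Our argument gives it whenever $\omega < 2 + 1/(d-1)$.
  \item  Does the Quadratic Theorem have a counterpart for finite fields,
    or one that uses only short numbers?
  \item  Our hard images are highly structured.
    Is there an algorithm that takes near-linear expected time
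    if the voxels have independent random values?
\end{itemize}

\end{document}
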